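\documentclass[amsmath,twocolumn,secnumarabic,floatfix,amssymb,aps]{revtex4}
\usepackage{times,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\d}{\partial}
\newcommand{\setm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Minimal Surfaces of Total Absolute Curvature Less Than $4\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The total absolute curvature of a compact minimal surface is the integral
of $|K|$ plus the total curvature of its boundary. We show that a minimal
surface in $\R^n$ with total absolute curvature less than $4\pi$ is an
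area-minimizing disk, and that its boundary spans no other minimal surface
of any topological type. This follows from our main theorem: if more than
half of all height functions have connected superlevel sets on a minimal
disk, then that disk contains every soap film on its boundary. The
constants $4\pi$ and one half are both sharp.
\end{abstract}

\maketitle

A wire which is not bent very much ought to carry just one soap film.
The best-known result of this kind is due to Nitsche~\cite{Nitsche}: an
analytic Jordan curve in $\R^3$ of total curvature at most $4\pi$ bounds
exactly one minimal disk. Ekholm, White and Wienholtz~\cite{EWW} proved
that under the same curvature bound every minimal surface spanning a
Jordan curve in $\R^n$ is embedded. But they also found that uniqueness
fails once other topological types are admitted, since such a curve can
bound minimal M\"obius strips.

This leaves the problem of finding a sharp curvature condition for
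uniqueness among \emph{all} minimal surfaces. Some results assume
convexity: a curve in $\R^3$ bounds only one minimal surface if it has a
one-to-one convex projection~\cite{Rado,Meeks}, or if it lies on a convex
surface and has total curvature at most $4\pi$~\cite{MY}. Without
convexity, the known results stop near $3\pi$. Up to that value, soap
films are smooth in the interior~\cite[Thm.~7.1]{EWW}, and
White~\cite{White} has shown that smooth minimal surfaces in $\R^3$ are
disks. For orientable surfaces he reaches about $3.04\pi$.

We obtain a sharp condition by counting the curvature of the surface
together with that of its boundary. The \emph{total absolute curvature}
of a compact minimal surface $M\subset\R^n$ is
\[
\tau(M)=\int_M|K|\,dA+\int_{\d M}\kappa\,ds .
\]
We prove that if $\tau(M)<4\pi$, then $M$ is a disk, it minimizes area,
and it is the only minimal surface with its boundary. Nothing is assumed
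about the curvature, topology or orientability of the competitors, which
may even be stationary varifolds. The theorem holds for every $n\ge3$,
and it fails in each of these dimensions for any constant above $4\pi$.
It does not decide the conjecture that a curve of total curvature at most
$4\pi$ bounds only one \emph{orientable} minimal surface; we return to
that question in the last section.

Behind this result is a theorem which does not mention curvature. Call a
direction \emph{tight} for a disk if every half-space facing that way
meets the disk in at most one piece. Our main theorem says that a minimal
disk which is tight in more than half of all directions contains every
soap film on its boundary.

To prove it, we compare mountain passes. Two points of the wire can be
joined either in the disk or in a competing film, and the route through
the film may stay higher. The greatest height gained this way is a
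function of the direction. It vanishes in tight directions, and we show
that it is subharmonic. By the Faber--Krahn inequality it must then vanish
identically, and a topological argument puts the film inside the disk.

Several ingredients are borrowed. Counting the maxima of height functions
goes back to Milnor~\cite{Milnor}, and tightness in all directions is the
two-piece property studied by Banchoff~\cite{Banchoff}. Cutting minimal
disks by planes is Rad\'o's method~\cite{Rado}, and it is classical that
the support function of a minimal surface is harmonic. Barbosa and
do~Carmo~\cite{BdC} used the comparison with a hemisphere to prove
stability. Our way of comparing passes is a one-sided form of the
interleaving of merge trees~\cite{MBW}. Related ideas appear in recent
work on total mean curvature, through integral geometry in
Topping's~\cite{Topping}, and through a component function on the sphere
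of directions in that of Li and Li~\cite{LiLi}.

\section{Definitions and Conventions}

Throughout, $n\ge3$ and $B$ is the closed unit disk in $\C$. A
\emph{minimal surface} is a continuous map of a compact surface into
$\R^n$ which is one-to-one on the boundary, and which is conformal,
harmonic and nowhere locally constant in the interior. Branch points and
self-intersections are allowed. For a minimal disk $F\colon B\to\R^n$ we
write $D=F(B)$ and $\Gamma=F(\d B)$, and we identify $\Gamma$ with $\d B$.

\begin{definition}
For $w\in\R^n$ and $t\in\R$, let
\[
B_{w,t}=\{z\in B: w\cdot F(z)\ge t\}.
\]
The \emph{pass height} $b(p,q;w)$ between $p,q\in B$ is the largest $t$
for which $p$ and $q$ lie in one component of $B_{w,t}$. A unit vector $w$
is \emph{tight} if every nonempty $B_{w,t}$ is connected.
\end{definition}

The pass height is continuous in $p$ and $q$ and Lipschitz in $w$. A
direction is tight exactly when $b(p,q;w)$ is always the smaller of
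$w\cdot F(p)$ and $w\cdot F(q)$, so the tight directions form a closed
subset of $S^{n-1}$. Fractions of all directions refer to the usual
measure on this sphere.

Of the competitors we ask only that they obey a maximum principle, as
in~\cite{HL,WhiteSets}.

\begin{definition}
A \emph{film} on $\Gamma$ is a compact set $X\supset\Gamma$ with the
following property. If $f$ is a $C^2$ function and $f|_X$ has a local
maximum at a point of $X\setm\Gamma$, then the sum of the two smallest
eigenvalues of the Hessian of $f$ at that point is at most zero. We write
$X_{w,t}=\{x\in X:w\cdot x\ge t\}$.
\end{definition}

If a two-dimensional varifold with bounded support is stationary in
$\R^n\setm\Gamma$, then its support together with $\Gamma$ is a film.
Indeed, if the condition failed at $x_0$, we could make the maximum strict
by subtracting $|x-x_0|^4$ from $f$. For $c$ slightly less than $f(x_0)$,
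the field $(f-c)_+^2\nabla f$, cut off away from $x_0$, would then have
positive first variation. In particular, the image of any minimal surface
with boundary $\Gamma$ is a film.

A \emph{continuum} is a nonempty compact connected set. We often use the
fact that a bounded sequence of continua has a subsequence converging, in
the Hausdorff metric, to a continuum.

\section{Passes in Disks and in Films}

We need to know how pass heights change with the direction. For the next
two lemmas, assume that $F$ is nonconstant, conformal and harmonic on a
neighborhood of $B$. It need not be one-to-one on $\d B$.

Write $\d F/\d z=P\Phi$, where $P$ is a polynomial vanishing at the branch
points, and $\Phi$ is a holomorphic map to $\C^n$ with no zeros near $B$.
Let $\Sigma$ be the set of $w\in\R^n$ for which $w\cdot\Phi$ has a
multiple zero in $B$ or vanishes at a branch point in $B$.

\begin{lemma}\label{lem:null}
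The set $\Sigma$ is closed and has $(n-1)$-dimensional Hausdorff measure
zero.
\end{lemma}
\begin{proof}
It is closed because $B$ is compact. By conformality, the real and
imaginary parts of $\Phi$ are linearly independent. So each of the
finitely many branch points contributes a subspace of dimension $n-2$, and
the pairs $(z,w)$ with $w\cdot\Phi(z)=0$ form a smooth $n$-manifold. At a
multiple zero, both $z$-directions are tangent to this manifold, so the
projection to $w$ has rank at most $n-2$. By Federer's form of Sard's
theorem~\cite[3.4.3]{Federer}, the image of such points has Hausdorff
dimension at most $n-2$.
\end{proof}

Off $\Sigma$, a pass in the disk is bounded above by a harmonic function
of the direction.

\begin{lemma}\label{lem:disk}
Let $w_0\notin\Sigma$, let $p,q\in\d B$, and put $s=b(p,q;w_0)$. Suppose
$p$ and $q$ belong to $\d B\cap B_{w_0,s+\eta}$ for some $\eta>0$. Then
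this set is the union of disjoint compact sets $I\ni p$ and $J\ni q$ with
the following property. There is a harmonic function $\psi$ on a
neighborhood of $w_0$, with $\psi(w_0)=s$, such that
\[
b(p',q';w)\le\psi(w)\qquad\text{for all }p'\in I,\ q'\in J.
\]
\end{lemma}
\begin{proof}
Let $h=w_0\cdot F$ and $E=B_{w_0,s}$. The open set $\C\setm E$ is
connected, since a bounded component would violate the minimum principle
for $h$.

As $E$ is semianalytic, it contains a simple arc $\gamma$ from $p$ to $q$.
Let $U$ be the component of $B\cap\{h>s\}$ containing $p$. By the
definition of $s$ we have $q\notin U$, and hence $q\notin\overline U$. Let
$z_0$ be the last point of $\gamma$ in $\overline U$, and let $\gamma'$ be
the part of $\gamma$ strictly after $z_0$. Then $h(z_0)=s$. We look for a
short arc $\delta_0$ through $z_0$, meeting $E$ nowhere else, such that
$U$ accumulates at $z_0$ from one side and $\gamma'$ leaves on the other.

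First suppose $\nabla h(z_0)\ne0$. If $h$ increased to first order in some
direction pointing strictly into $B$, then near $z_0$ the set $E$ would be
the closure of a connected subset of $B\cap\{h>s\}$. This subset would lie
in $U$, contrary to the choice of $z_0$. So $z_0\in\d B$, and $\nabla h$
points radially outward. Let $\delta_0$ be a short radial segment centered
at $z_0$. Near $z_0$, the set $E$ is a union of radial segments, possibly
degenerate, which end on $\d B$. The arc $\gamma'$ meets all those which
are close to $\delta_0$ on one side. A segment which meets $U$ lies in
$\overline U$, so $U$ must accumulate from the other side.

Next suppose $z_0$ is critical, so that
\[
h(z)=s+\Rea\big(c(z-z_0)^k\big)+O(|z-z_0|^{k+1})
\]
with $c\ne0$ and $k\ge2$. Near $z_0$ the set $\{h\ge s\}$ consists of $k$
curvilinear sectors of angle $\pi/k$, and $\gamma'$ starts in one of them,
say $S$. Since $\d B$ is analytic, $S\cap B$ is locally either an arc on
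which $h=s$ or the closure of a connected set on which $h>s$. In either
case $U$ cannot accumulate at $z_0$ within $S$, because $\gamma'$ misses
$\overline U$. Let $\delta_0$ consist of two short segments from $z_0$,
bisecting the two sectors of $\{h<s\}$ adjacent to $S$.

Now join the ends of $\delta_0$ by a path in $\C\setm E$. This gives a
closed curve $\delta$ which meets $E$ only at $z_0$, and which agrees with
$\delta_0$ near that point. The connected sets $U$ and $\gamma'$ miss
$\delta$, so the winding numbers of $\delta$ about $p$ and $q$ differ by
one. Let $I$ consist of the points of $\d B\cap B_{w_0,s+\eta}$ with the
same winding number as $p$, and let $J$ consist of the rest.

It remains to find, for $w$ near $w_0$, a curve $\delta_w$ close to
$\delta$ with $w\cdot F\le\psi(w)$ on $\delta_w\cap B$. This suffices,
since every continuum in $B$ from $I$ to $J$ must meet $\delta_w$. Only
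$\delta_0$ needs attention, because the rest of $\delta$ is at positive
distance from $E$.

If $\nabla h(z_0)\ne0$, or if $z_0$ is a branch point, take
$\delta_w=\delta$ and $\psi(w)=w\cdot F(z_0)$. In the first case
$w\cdot F$ still increases radially along $\delta_0$. In the second,
$w_0\notin\Sigma$ ensures that the expansion of $w\cdot F$ at $z_0$ has
the same exponent $k$ and nearly the same coefficient $c$. Either way, the
maximum on $\delta_0\cap B$ stays at $z_0$.

Otherwise $z_0$ is an unbranched, nondegenerate saddle, and $\delta_0$ is
a straight segment along which $h$ has negative second derivative. The
saddle continues to a critical point $z(w)$ of $w\cdot F$. Translate
$\delta$ by $z(w)-z_0$ to get $\delta_w$, and let
$\psi(w)=w\cdot F(z(w))$. Then $\nabla\psi=F(z(w))$. If $H$ is the
$2\times2$ Hessian of $w\cdot F$ at $z(w)$, differentiating once more
gives
\[
\Delta\psi=-\operatorname{tr}\big(H^{-1}\,dF^{\mathsf T}dF\big).
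\]
Here $dF^{\mathsf T}dF$ is a scalar matrix, and $H^{-1}$ is traceless
because $H$ is. Thus $\psi$ is harmonic.
\end{proof}

A film has no local structure to which we could apply such an argument. We
use instead the fact that from any of its points one can climb to the wire.

\begin{lemma}\label{lem:climb}
If $X$ is a film on $\Gamma$, then every component of $X_{w,t}$ meets
$\Gamma$.
\end{lemma}
\begin{proof}
Suppose a component $C$ misses $\Gamma$. It is the intersection, over
$s<t$, of the components of $X_{w,s}$ containing it, so one of these also
misses $\Gamma$. In the compact space $X_{w,s}$, that component lies in an
open and closed set $Y$ which misses $\Gamma$. For small $\eps>0$, the
maximum of $w\cdot x+\eps|x|^2$ on $Y$ occurs at a point where
$w\cdot x>s$. This is a local maximum on $X$ with positive definite
Hessian, which is impossible.
\end{proof}

The next lemma is the heart of the proof. It says that a strictly
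superharmonic function cannot touch a pass height of a film from above.

\begin{lemma}\label{lem:film}
Let $X$ be a film on $\Gamma$. Let $\theta$ be a $C^2$ function near
$w_0$, with $\theta(w_0)=t_0$ and $\Delta\theta(w_0)<0$. Let $I$ and $J$
be disjoint compact subsets of $\Gamma$ which together cover
$\Gamma\cap X_{w_0,t_0-\eta}$ for some $\eta>0$. Suppose that for all $w$
near $w_0$ and all $t>\theta(w)$, no component of $X_{w,t}$ meets both $I$
and $J$. Then no component of $X_{w_0,t_0}$ meets both.
\end{lemma}
\begin{proof}
Increasing $\theta$ slightly near $w_0$, we may assume that
\[
\theta(w_0+v)=t_0+x_0\cdot v+\tfrac12\,v\cdot Av,
\]
where $A$ is symmetric and invertible, with negative trace. Choose
orthonormal coordinates in which
$A=\operatorname{diag}(-\alpha,\beta_2,\dots,\beta_n)$ and $\alpha>0$.
Writing $\xi=x-x_0$, put
\begin{align*}
G(x,v)&=(w_0+v)\cdot x-\theta(w_0+v)\\
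&=w_0\cdot x-t_0+\xi\cdot v-\tfrac12\,v\cdot Av.
\end{align*}
Let $Z$ be the set of pairs $(x,v)$ with $G(x,v)>0$, where $x\in X$ and
$v$ lies in a small open ball about $0$.

For $(x,v)\in Z$, set $w=w_0+v$ and consider the component of
$X_{w,\,w\cdot x}$ containing $x$. By Lemma~\ref{lem:climb} it meets
$\Gamma$, and if our ball is small it does so within $I\cup J$. By
hypothesis it meets only one of $I$ and $J$, and we \emph{label} $(x,v)$
with that one. Taking limits of continua shows that each label occupies a
closed subset of $Z$. So the label is locally constant.

Suppose some component $C$ of $X_{w_0,t_0}$ meets both $I$ and $J$. For
$x\in C$ we have $G(x,0)\ge0$, and so $G(x,\lambda e_1)>0$ whenever
$\lambda\ne0$ and $\lambda\xi_1\ge0$. Thus $(x,0)$ is a limit of points of
$Z$. The points $x\in C$ for which it is a limit of points labeled $I$
form a closed set containing $C\cap I$, and likewise for $J$. Since $C$ is
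connected, there is some $x_1\in C$ such that \emph{both labels occur
arbitrarily near $(x_1,0)$}.

We claim that $x_1=x_0$. Otherwise put $d=x_1-x_0$. Near $(x_1,0)$, the
function $G$ increases strictly as $v$ moves in the direction $d$. Fix a
small $\delta>0$. Each $(x,v)\in Z$ close enough to $(x_1,0)$ is then
joined in $Z$ to $(x,v+\delta d)$, which has the same label as
$(x_1,\delta d)$. So only one label occurs near $(x_1,0)$, a
contradiction. Moreover $G(x_0,0)=0$, since the label is locally constant
on $Z$.

For small $\delta>0$, the two points $(x_0,\pm\delta e_1)$ lie in $Z$. As
$G$ is convex in $v_1$, each $(x,v)\in Z$ near $(x_0,0)$ is joined in $Z$
to one of the points $(x,v\pm\delta e_1)$. Hence $(x_0,\delta e_1)$ and
$(x_0,-\delta e_1)$ must have different labels.

It follows that $x_0\notin\Gamma$, because a point of the wire determines
its own label. It also follows that every $\beta_i$ is positive. For if
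$\beta_i<0$, a semicircle in the plane of $e_1$ and $e_i$ would join our
two points within $Z$. Since $A$ has negative trace, $0<\beta_i<\alpha$.

For $x\in X$ near $x_0$, consider the segment
\[
v=(\lambda,\ \xi_2/\beta_2,\ \dots,\ \xi_n/\beta_n),\qquad
|\lambda|\le\delta.
\]
At its two ends, $(x,v)$ lies in $Z$ and has different labels. So $G\le0$
somewhere on the segment. The minimum of $G$ over $\lambda$ is
\[
f(x)=w_0\cdot x-t_0-\frac{\xi_1^2}{2\alpha}
+\sum_{i\ge2}\frac{\xi_i^2}{2\beta_i}.
\]
Thus $f\le0=f(x_0)$ on $X$ near $x_0$. But the Hessian of $f$ has
eigenvalues $-1/\alpha$ and $1/\beta_i$, and any two of these have
positive sum. This contradicts the definition of a film.
\end{proof}

\section{The Films on the Boundary of a Minimal Disk}

Now let $F$ be any minimal disk, with no regularity at the boundary beyond
continuity, and let $X$ be a film on $\Gamma$.

\begin{definition}
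The \emph{gain} of $X$ over the disk is
\[
\rho(w)=\max\big(t-b(p,q;w)\big),
\]
where the maximum is over all $t\in\R$ and all $p,q\in\Gamma$ which lie in
one component of $X_{w,t}$.
\end{definition}

Limits of continua show that the maximum is attained, and taking $p=q$
shows that $\rho\ge0$. The gain is positively homogeneous of degree one.
It is Lipschitz, because changing $w$ changes all heights on $X$ and $D$
by a proportional amount at most. It vanishes at each tight direction,
since there $b(p,q;w)\ge t$ whenever $p,q\in\Gamma\cap X_{w,t}$.

\begin{lemma}\label{lem:sub}
The gain is subharmonic on $\R^n$.
\end{lemma}
\begin{proof}
For $0<r<1$, let $F_r(z)=F(rz)$ and $\eps_r=\max|F-F_r|$. Define $\rho_r$
in the same way as $\rho$, keeping $X$ and the identification of $\Gamma$
with $\d B$, but using the pass heights $b_r$ of $F_r$. Then $\rho_r$ is
Lipschitz, and $|\rho_r(w)-\rho(w)|\le\eps_r|w|$. We first show that
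$\rho_r$ is subharmonic on the open set
\[
W_r=\{w:\rho_r(w)>\eps_r|w|\}.
\]

Let $\Sigma$ be the exceptional set for $F_r$. Suppose a $C^2$ function
$\varphi$ touches $\rho_r$ from above at $w_0\in W_r\setm\Sigma$, with
$\Delta\varphi(w_0)<0$. Choose $p$, $q$ and $t_0$ attaining the maximum in
$\rho_r(w_0)$, and put
\[
s=b_r(p,q;w_0),\qquad 2\eta=t_0-s-\eps_r|w_0|>0.
\]
Any point of $\d B$ with $w_0\cdot F\ge t_0-\eta$ has
$w_0\cdot F_r\ge s+\eta$. So Lemma~\ref{lem:disk} applies to $F_r$, and
the sets $I\ni p$ and $J\ni q$ which it provides cover
$\Gamma\cap X_{w_0,t_0-\eta}$. Let $\theta=\varphi+\psi$, so that
$\theta(w_0)=t_0$ and $\Delta\theta(w_0)<0$. If $w$ is near $w_0$ and a
component of $X_{w,t}$ meets both $I$ and $J$, then
\[
t\le\rho_r(w)+\psi(w)\le\theta(w).
\]
By Lemma~\ref{lem:film}, $p$ and $q$ lie in different components of
$X_{w_0,t_0}$, contrary to their choice.

Since no such $\varphi$ exists, $\rho_r$ is subharmonic on
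$W_r\setm\Sigma$. By Lemma~\ref{lem:null}, any compact part of $\Sigma$
can be cut off by functions whose gradients have arbitrarily small
$L^1$ norm. As $\nabla\rho_r$ is bounded, the weak inequality
$\Delta\rho_r\ge0$ holds on all of $W_r$.

Each compact subset of $\{\rho>0\}$ lies in $W_r$ for $r$ near $1$, and
$\rho_r\to\rho$ uniformly there. So $\rho$ is subharmonic where it is
positive. Being continuous and nonnegative, it is subharmonic everywhere.
\end{proof}

\begin{lemma}\label{lem:inside}
If the gain vanishes identically, then $X\subset D$.
\end{lemma}
\begin{proof}
Fix $a\in X$. For each unit vector $w$, the component of $X_{w,\,w\cdot a}$
containing $a$ meets $\Gamma$ in a set $P_w$, which is nonempty by
Lemma~\ref{lem:climb}. Since $\rho(w)=0$, this set lies in a single
component $C_w$ of $B_{w,\,w\cdot a}$. Let
\[
Y=\{(w,z)\in S^{n-1}\times B: z\in C_w\}.
\]

This set is compact. To see this, let $(w_j,z_j)\in Y$ converge to
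$(w,z)$, and pick $p_j\in P_{w_j}$. After passing to a subsequence, a
limit of continua in $X$ shows that $p_j\to p\in P_w$. A limit of the
continua $C_{w_j}$ then joins $z$ to $p$ in $B_{w,\,w\cdot a}$, so
$z\in C_w$.

Each $C_w$ has connected complement in $\C$. Indeed, by the minimum
principle a bounded complementary component would lie in
$B_{w,\,w\cdot a}$, and hence in $C_w$. By Alexander duality, $C_w$ has
the \v Cech cohomology of a point. The Vietoris--Begle
theorem~\cite[\S6.9]{Spanier} says that a continuous surjection of compact
metric spaces with such fibers induces isomorphisms in \v Cech cohomology.
So the projection $Y\to S^{n-1}$ is not null-homotopic.

If $a\notin D$, however, we can define a map $Y\to S^{n-1}$ by
\[
(w,z)\mapsto\frac{F(z)-a}{|F(z)-a|}.
\]
Its value has nonnegative inner product with $w$, so it is homotopic to
the projection. It also factors through the contractible space $B$. This
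contradiction shows that $a\in D$.
\end{proof}

\begin{maintheorem}
If more than half of all directions are tight for a minimal disk in
$\R^n$, then every film on its boundary is contained in the disk.
\end{maintheorem}
\begin{proof}
Let $\rho$ be the gain of a film. By Lemma~\ref{lem:sub} and homogeneity,
its restriction to $S^{n-1}$ satisfies $\Delta_S\rho+(n-1)\rho\ge0$
weakly. Testing with the nonnegative Lipschitz function $\rho$ gives
\[
\int_{S^{n-1}}|\nabla\rho|^2\le(n-1)\int_{S^{n-1}}\rho^2 .
\]
Symmetric decreasing rearrangement on the sphere preserves the right side
and does not increase the left~\cite{Sperner}. Since $\rho$ vanishes in
tight directions, the rearranged function is supported in a cap smaller
than a hemisphere. The first Dirichlet eigenvalue of a hemisphere is
$n-1$, so that of this cap is larger. Therefore $\rho=0$, and
Lemma~\ref{lem:inside} completes the proof.
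\end{proof}

\section{Total Absolute Curvature}

If a height function has only one local maximum, then its direction is
tight. For a disconnected superlevel set splits into two compact pieces,
and the highest point of each is a local maximum. So we can find tight
directions by counting maxima, using a version of Milnor's
formula~\cite{Milnor} for surfaces with boundary.

\begin{lemma}\label{lem:count}
Let $M$ be a connected minimal surface, smoothly immersed up to its
boundary. The average number of local maxima of a height function on $M$
is
\[
\mu(M)=\frac{\tau(M)+2\pi\chi(M)}{4\pi}.
\]
\end{lemma}
\begin{proof}
Along $\d M$, let $T$ be the unit tangent, $k$ the curvature vector and
$\nu$ the outward conormal. Thus $\kappa=|k|$, and the geodesic curvature
is $k_g=-k\cdot\nu$. A nonconstant height function has no interior local
maximum. For almost every $w$, its local maxima are exactly the boundary
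points where
\[
w\cdot T=0,\qquad w\cdot k<0,\qquad w\cdot\nu>0 .
\]
We may take $w$ to be a standard Gaussian vector. The map $(s,w)\mapsto w$
from the normal bundle of $\d M$ to $\R^n$ has Jacobian $|w\cdot k|$, so
the area formula gives
\[
\mu=\frac1{\sqrt{2\pi}}\int_{\d M}
\mathbb E\big[(-w\cdot k)_+\,\mathbf 1_{w\cdot\nu>0}\big]\,ds,
\]
where now $w$ is Gaussian in $T^\perp$. Polar coordinates in a plane
containing $k$ and $\nu$ show that the expectation equals
$(\kappa+k_g)/(2\sqrt{2\pi})$. Since $K\le0$, Gauss--Bonnet gives
$\int k_g=2\pi\chi+\int|K|$, and the formula follows.
\end{proof}

We also use the theorem of Ekholm, White and
Wienholtz~\cite[Thm.~3.2]{EWW}: a minimal surface in $\R^n$ bounded by a
smooth simple closed curve of total curvature at most $4\pi$ is a smoothly
embedded surface with boundary.

\begin{theorem}
Let $M$ be a compact minimal surface in $\R^n$, bounded by smooth curves,
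with $\tau(M)<4\pi$. Then $M$ is an embedded disk, and it contains every
film on $\d M$. In particular, no other minimal surface, of any
topological type, has the same boundary.
\end{theorem}
\begin{proof}
Every closed curve has total curvature at least $2\pi$, by Fenchel's
theorem. So $\d M$ is a single curve $\Gamma$, and $M$ is connected. By
the result just quoted, $M$ is smoothly embedded.

Since $\mu\ge1$, Lemma~\ref{lem:count} forces $\chi(M)>0$. Hence $M$ is a
disk and $\mu<3/2$. Fewer than half of all height functions can then have
two or more local maxima, so the Main Theorem applies.

Any minimal surface $M'$ with boundary $\Gamma$ is a film, and it too is
smoothly embedded. So $M'\setm\Gamma$ is open and closed in
$M\setm\Gamma$, and $M'=M$.
\end{proof}

\begin{corollary}
Such a surface $M$ is the unique minimizer of area among integral currents
with its boundary, and also among flat chains modulo~$2$.
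\end{corollary}
\begin{proof}
In either class a minimizer exists. Any minimizer has compact support and
is stationary away from $\d M$, so it is supported in $M$. By the
constancy theorem it equals $M$. (See~\cite{Federer} for these standard
facts.)
\end{proof}

\section{Sharpness}

A thin flat strip can cross itself after turning through little more than
$\pi$. Lifting such a strip out of its plane shows that neither of our
constants can be improved.

\begin{proposition}
For each $\eps>0$ there is an immersed minimal disk $D$ in $\R^3$, bounded
by a smooth simple closed curve $\Gamma$, such that $\tau(D)<4\pi+\eps$,
the fraction of tight directions exceeds $\frac12-\eps$, and $\Gamma$
bounds a minimal surface not contained in $D$.
\end{proposition}
\begin{proof}
Take a hairpin in the plane, with total curvature slightly more than
$\pi$, whose two straight legs converge and cross once. Thicken it to a
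thin, smoothly immersed disk with rounded ends. Each side has the same
total curvature as the hairpin and each end contributes $\pi$, so the
boundary can be given total curvature less than $4\pi+\eps$. The legs
overlap in a quadrilateral, at whose four corners the boundary crosses
itself transversely. Parametrizing conformally and shrinking the domain a
little, we may assume this disk is given by a function $f$ which is
holomorphic near $B$, with $f'\ne0$.

By interpolation, choose a polynomial $g$ so that the difference between
the two values of $\Rea g$ over the quadrilateral is nonzero at the
corners, and vanishes with nonzero gradient at some interior point. Let
$k$ be a primitive of $g'^2/f'$, and for $\lambda>0$ define
\[
F_\lambda=\big(f-\lambda^2\overline k,\ 2\lambda\Rea g\big)
\colon B\to\C\times\R .
\]
This map is harmonic. It is conformal because
$\d_zF_\lambda\cdot\d_zF_\lambda=-\lambda^2f'k'+\lambda^2g'^2=0$.

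As $\lambda\to0$ it converges smoothly to $(f,0)$, so $\tau<4\pi+\eps$ for
small $\lambda$. By Lemma~\ref{lem:count}, the fraction of tight
directions is at least $2-\mu>\frac12-\eps$. After we divide the last
coordinate by $2\lambda$, the map converges instead to $(f,\Rea g)$. So
for small $\lambda$ its boundary $\Gamma$ is embedded, while two interior
sheets cross transversely. The wire meets the interior of the disk only
finitely often: the arcs and sheets involved are analytic, and they are
disjoint over the corners.

By the theorem of Hardt and Simon~\cite{HS}, $\Gamma$ bounds a smoothly
embedded minimal surface $S$. Suppose $S\subset D$. Then the two agree near
a point of $\Gamma$ away from the overlap. The interior of $B$ remains
connected when we remove the finitely many points mapped to $\Gamma$, so
analytic continuation gives $D\subset S$. But an embedded surface cannot
contain two transverse sheets.
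\end{proof}

The same examples serve in every $\R^n\supset\R^3$.

\section{Boundary Curvature Alone}

For a smoothly embedded minimal disk, Gauss--Bonnet gives
$\int|K|\le\int\kappa-2\pi$. So our theorem applies to the Douglas--Rad\'o
disk of any smooth simple closed curve in $\R^n$ with total curvature less
than $3\pi$. Between $3\pi$ and $4\pi$, it says that uniqueness can fail
only if every spanning surface makes up the difference.

\begin{corollary}
If a smooth simple closed curve $\Gamma\subset\R^n$ bounds more than one
minimal surface, then each of them satisfies
\[
\int|K|\,dA\ \ge\ 4\pi-\int_\Gamma\kappa\,ds .
\]
\end{corollary}
\begin{proof}
A surface violating this inequality has $\tau<4\pi$.
\end{proof}

Two questions from~\cite{EWW,White}, in which only the curvature of the
boundary is counted, remain beyond our method. One asks for the least
total curvature of a curve bounding a minimal surface other than a disk.
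The other is the conjecture that for orientable surfaces the answer is
$4\pi$. The gain takes no account of orientation, and for the M\"obius
strips of~\cite{EWW} it cannot vanish identically. To prove the conjecture
along these lines, one would need to use an orientation of the competitor
to split its gain into subharmonic pieces, each of them nonzero on less
than half of the sphere. We do not know how to do this.

\begin{thebibliography}{99}

\bibitem{Banchoff}
T.~F. Banchoff, \emph{The two-piece property and tight
$n$-manifolds-with-boundary in $E^n$}, Trans. Amer. Math. Soc.
\textbf{161} (1971), 259--267.

\bibitem{BdC}
J.~L. Barbosa and M. do Carmo, \emph{On the size of a stable minimal
surface in $R^3$}, Amer. J. Math. \textbf{98} (1976), 515--528.

\bibitem{EWW}
T. Ekholm, B. White and D. Wienholtz, \emph{Embeddedness of minimal
surfaces with total boundary curvature at most $4\pi$}, Ann. of Math.
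\textbf{155} (2002), 209--234.

\bibitem{Federer}
H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{HS}
R. Hardt and L. Simon, \emph{Boundary regularity and embedded solutions
for the oriented Plateau problem}, Ann. of Math. \textbf{110} (1979),
439--486.

\bibitem{HL}
F.~R. Harvey and H.~B. Lawson, \emph{$p$-convexity,
$p$-plurisubharmonicity and the Levi problem}, Indiana Univ. Math. J.
\textbf{62} (2013), 149--169.

\bibitem{LiLi}
J. Li and X. Li, \emph{Minkowski inequality for surfaces},
arXiv:2612.06212.

\bibitem{Meeks}
W.~H. Meeks III, \emph{Uniqueness theorems for minimal surfaces},
Illinois J. Math. \textbf{25} (1981), 318--336.

\bibitem{MY}
W.~H. Meeks III and S.-T. Yau, \emph{The existence of embedded minimal
surfaces and the problem of uniqueness}, Math. Z. \textbf{179} (1982),
151--168.

\bibitem{Milnor}
J. Milnor, \emph{On the total curvature of knots}, Ann. of Math.
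\textbf{52} (1950), 248--257.

\bibitem{MBW}
D. Morozov, K. Beketayev and G. Weber, \emph{Interleaving distance between
merge trees}, Proceedings of TopoInVis, 2013.

\bibitem{Nitsche}
J.~C.~C. Nitsche, \emph{A new uniqueness theorem for minimal surfaces},
Arch. Rational Mech. Anal. \textbf{52} (1973), 319--329.

\bibitem{Rado}
T. Rad\'o, \emph{On the Problem of Plateau}, Springer, 1933.

\bibitem{Spanier}
E.~H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.

\bibitem{Sperner}
E. Sperner, Jr., \emph{Zur Symmetrisierung von Funktionen auf Sph\"aren},
Math. Z. \textbf{134} (1973), 317--327.

\bibitem{Topping}
P.~M. Topping, \emph{Sharp diameter estimates via integral geometry},
arXiv:2610.34367.

\bibitem{WhiteSets}
B. White, \emph{Controlling area blow-up in minimal or bounded mean
curvature varieties}, J. Differential Geom. \textbf{102} (2016), 501--535.

\bibitem{White}
B. White, \emph{Boundary singularities in mean curvature flow and total
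curvature of minimal surface boundaries}, Comment. Math. Helv. \textbf{97}
(2022), 669--689.

\end{thebibliography}

\end{document}
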